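\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newcommand\bC{{\mathbb C}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cC{{\mathcal C}}
\newcommand\fg{{\mathfrak g}}
\newcommand\frk{{\mathfrak k}}
\newcommand\frl{{\mathfrak l}}
\newcommand\fp{{\mathfrak p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Scattered representations revisited]{Scattered representations of $SL(n,\bC)$ revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be an irreducible unitary representation of $GL(n,\bC)$ with regular half-integral infinitesimal character. Dong and Wong found an algorithm for its spin-lowest $K$-type. We give a short proof of their theorem, which needs neither induction on the number of Levi factors nor Littlewood--Richardson tableaux, and which puts the answer in closed form. We then recover their results on the scattered representations of $SL(n,\bC)$, and count these by a direct bijection with the subsets of $\{2,\dots,n-1\}$.
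\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries on complex groups of type $A$}
Let $G$ be $GL(n)=GL(n,\bC)$ or $SL(n)=SL(n,\bC)$, viewed as a real group. Let $K$ be $U(n)$ or $SU(n)$, let $\fg=\frk+\fp$ be the complexified Cartan decomposition, and let $W=S_n$. Weights are vectors with $n$ coordinates, and $\|\cdot\|$ is the Euclidean norm. For $SL(n)$, weights are taken modulo multiples of $(1,\dots,1)$, and inner products are computed on representatives of coordinate sum zero. We write $\{\mu\}$ for the decreasing rearrangement of $\mu$, and $V_\delta$ for the irreducible $\frk$-module of highest weight $\delta$. The half sum $\rho$ of the positive roots has coordinates $\rho_a=\frac{n+1}{2}-a$.

Let $TA$ be the diagonal Cartan subgroup, with $T\subset K$. If $\lambda_L-\lambda_R$ is a weight of $T$, form the principal series induced from the character which is $\lambda_L-\lambda_R$ on $T$ and $\lambda_L+\lambda_R$ on $A$. It contains $V_{\{\lambda_L-\lambda_R\}}$ once, and $J(\lambda_L,\lambda_R)$ denotes the irreducible subquotient containing this $K$-type. By \cite{Zh}, all irreducible $(\fg,K)$-modules arise in this way, and two \emph{Zhelobenko parameters} $(\lambda_L,\lambda_R)$ give the same module exactly when they are conjugate under the diagonal action of $W$.

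\subsection{Dirac cohomology}
Let $S$ be a spin module for the Clifford algebra of $\fp$. For a $(\fg,K)$-module $\pi$, Parthasarathy's Dirac operator $D$ acts on $\pi\otimes S$, and Vogan's \emph{Dirac cohomology} is $H_D(\pi)=\ker D/(\ker D\cap\operatorname{im}D)$. We need only the following consequence of the theorem of Huang and Pand\v{z}i\'c \cite{HP}; see \cite[Section 2.1]{BP}. An irreducible unitary module with $H_D\ne0$ has the form $\pi=J(\lambda,-s\lambda)$, where $2\lambda$ is dominant, regular and integral and $s\in W$ is an involution. For unitary modules of this form,
\begin{equation}\label{eq:HD}
H_D(\pi)\neq0\quad\Longleftrightarrow\quad[\pi\otimes V_\rho:V_{2\lambda-\rho}]\neq0.
\end{equation}

\subsection{Spin-lowest $K$-type}
By \cite{PRV}, for every $K$-type $V_\delta$ we have
\begin{equation}\label{eq:PRV}
V_{\{\delta-\rho\}}\subset V_\delta\otimes V_\rho .
\end{equation}
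Following Dong \cite{D1}, put $\|\delta\|_{\rm spin}=\|\{\delta-\rho\}+\rho\|$, and call a $K$-type of $\pi$ \emph{spin-lowest} if no $K$-type of $\pi$ has smaller spin norm. When $\pi$ is unitary and $H_D(\pi)\ne0$, the Dirac cohomology comes from these $K$-types.

\subsection{Scattered representations}
Let $J(\lambda,-s\lambda)$ be a unitary module of $SL(n)$, $n\ge2$, with $\lambda$ and $s$ as above. It is \emph{scattered} if its Dirac cohomology is non-zero and every simple reflection appears in a reduced expression of $s$. Ding and Dong \cite{DD} reduced the classification of unitary modules with non-zero Dirac cohomology to that of the scattered ones.

\subsection{Overview}
We start from Vogan's classification. Let $\det^k$ denote the unitary character $(\det/|\det|)^k$.

\begin{theorem}[\cite{V}]\label{thm:vogan}
For $k_i\in\bZ$ and $d_1+\dots+d_l=n$, the parabolically induced module
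\begin{equation}\label{eq:ind}
{\rm Ind}_{GL(d_1)\times\dots\times GL(d_l)}^{GL(n)}\big({\det}^{k_1}\otimes\dots\otimes{\det}^{k_l}\big)
\end{equation}
is irreducible and unitary. Every unitary $J(\lambda_L,\lambda_R)$ of $GL(n)$ for which the coordinates of $2\lambda_L$ are distinct integers is of this form.
\end{theorem}

Our aim is a short proof of the following result.

\begin{theorem}\label{thm:main}
Let $\pi=J(\lambda,-s\lambda)$ be a unitary module of $GL(n)$ with $2\lambda\in\bZ^n$ strictly decreasing, and let $\tau$ be the weight given by Algorithm \ref{alg}, or equivalently by formula \eqref{eq:tau}. Then
\begin{itemize}
\item[(a)] $V_\tau$ occurs in $\pi$;
\item[(b)] $\{\tau-\rho\}=2\lambda-\rho$;
\item[(c)] $V_\tau$ is the only spin-lowest $K$-type of $\pi$, and it has multiplicity one.
\end{itemize}
\end{theorem}

Barbasch and Pand\v{z}i\'c \cite{BP} showed that $H_D(\pi)\ne0$, and studied the case of two Levi factors in detail. Uniqueness and multiplicity one are due to Barbasch, Dong and Wong \cite{BDW}. The algorithm and statements (a) and (b) are the main result of Dong and Wong \cite[Theorem 2.4, Proposition 2.5]{DW}. They prove both statements by induction on the number of Levi factors, building a Littlewood--Richardson tableau at each step for (a), and re-sorting and comparing coordinates at each step for (b). Their sequel \cite{DW2} takes the type $A$ result as input, and we know of no other proof.

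Our proof, in Section 2, rests on two observations. First, the algorithm only pushes apart disjoint pairs of coordinates of the lowest $K$-type. After transposing Young diagrams, each pair gives a highest weight vector, and the product of these vectors proves (a). Multiplying highest weight vectors is the classical way to see that non-zero Littlewood--Richardson coefficients form a semigroup; see \cite[Theorem 1]{Ze}, where a proof of that property is credited to Brion and Knop. Second, $\tau$ can be written down directly in decreasing order, so that (b) becomes a count. Part (c) follows by a known argument, which we include for completeness. No result of \cite{DW} or \cite{BDW} is assumed.

In Section 3 we recover the remaining results of \cite{DW}, namely the description of the scattered representations of $SL(n)$ (Proposition \ref{prop:scattered}) and the following two statements, conjectured in \cite{DD} and \cite{D2} respectively:
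\begin{itemize}
\item their spin-lowest $K$-types are unitarily small (Corollary \ref{cor:usmall});
\item there are $2^{n-2}$ of them (Corollary \ref{cor:number}).
\end{itemize}
The description and the first statement are proved along the lines of \cite{DW}. For the second, a bijection replaces their recursion.

\section{Computing the spin-lowest $K$-types}

We keep the language of \cite{DW}. A \textbf{chain} is a non-empty set of integers
$$\cC_i=\{M_i,M_i-2,\dots,m_i\}.$$
It has \emph{length} $d_i=|\cC_i|$, \emph{centre} $k_i=(M_i+m_i)/2$ and \emph{span} the real interval $[m_i,M_i]$. A \emph{family} is a collection of pairwise disjoint chains $\cC_1,\dots,\cC_l$. We write $X=\{x_1>\dots>x_n\}$ for the set of all its entries.

The character $\det^{k_i}$ of $GL(d_i)$ has parameter $(\lambda,-w_0\lambda)$, where $2\lambda$ lists $\cC_i$ and $w_0$ reverses it. By Theorem \ref{thm:vogan}, the modules $\pi$ of Theorem \ref{thm:main} are therefore the modules \eqref{eq:ind} attached to families. Here $2\lambda=(x_1,\dots,x_n)$, and $s$ reverses each chain. We fix a family and its module $\pi$ throughout this section.

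\begin{definition}
\begin{itemize}
\item[(a)] Two chains are \textbf{linked} if their spans meet.
\item[(b)] The family is \textbf{interlaced} if the graph of linked chains is connected, that is, if the spans cover $[x_n,x_1]$.
\item[(c)] A chain is \textbf{inner} if its span lies in that of another chain, and \textbf{outer} otherwise.
\end{itemize}
\end{definition}

Disjoint chains of the same parity have disjoint spans. So linked chains have opposite parities, and
\begin{equation}\label{eq:three}
\text{no point lies in three spans.}
\end{equation}
In particular, an inner chain is linked to exactly one chain, and that chain is outer.

\begin{algorithm}[{\cite[Algorithm 2.2]{DW}}]\label{alg}
Give each chain $\cC_i$ a block of $d_i$ coordinates equal to $k_i$. For each unordered pair of linked chains $\cC_i,\cC_j$, named so that $k_i\ge k_j$, put
$$p=\tfrac12(M_j-m_i+1),\qquad r=\min(p,d_i,d_j).$$
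For each $t=p-r+1,\dots,p$, take a so far unused coordinate from each of the two blocks, and make the replacement
\begin{equation}\label{eq:spread}
(k_i,k_j)\longmapsto(k_i+t,\,k_j-t).
\end{equation}
Let $\tau$ be the decreasing rearrangement of the resulting $n$ coordinates.
\end{algorithm}

This is the algorithm of \cite{DW} with its three rules written as one. Indeed, we have $p-d_i=\frac12(M_j-M_i-1)$ and $p-d_j=\frac12(m_j-m_i-1)$. As $k_i\geq k_j$, the possibilities are
\begin{equation}\label{eq:cases}
r=\begin{cases}
d_j&\text{if } m_i<m_j\le M_j<M_i,\\
p&\text{if } m_j<m_i<M_j<M_i,\\
d_i&\text{if } m_j<m_i\le M_i<M_j,
\end{cases}
\end{equation}
and these give their rules (a), (b) and (c).\footnote{In \cite{DW} the coordinates to be used are also prescribed: they sit at the entries $x\in\cC_i$ and $x+1\in\cC_j$. This never uses an entry $x$ twice. Otherwise $x-1$ and $x+1$ would lie in different chains of the same parity, and the centre of the lower chain would be at least that of the upper one.}

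Let us put $\tau$ in closed form. Number the chains so that the outer ones are $\cC_1,\dots,\cC_q$, with $M_1>\dots>M_q$ and hence $m_1>\dots>m_q$. For $i\le q$, let $X_i\subset[m_i,M_i]$ be the union of $\cC_i$ and the inner chains linked to it. Then $X=X_1\sqcup\dots\sqcup X_q$. Put
$$
Y_i=(X\cap[m_i,M_i])\setminus\cC_i,\qquad
Y_i^+=Y_i\cap\bigcup_{h\ge i}X_h,\qquad
Y_i^-=Y_i\cap\bigcup_{h\le i}X_h,
$$
so that
\begin{equation}\label{eq:cupcap}
Y_i^+\cup Y_i^-=Y_i,\qquad Y_i^+\cap Y_i^-=X_i\setminus\cC_i .
\end{equation}
An entry $y\in Y_i^+$ lies in the span of $\cC_i$ and in the span of its own chain, which is not $\cC_{i-1}$. By \eqref{eq:three} it lies outside $[m_{i-1},M_{i-1}]$. From this and the symmetric argument we get
\begin{equation}\label{eq:sep}
y<m_{i-1}\quad(y\in Y_i^+,\ i>1),\qquad\qquad y>M_{i+1}\quad(y\in Y_i^-,\ i<q).
\end{equation}

\begin{lemma}\label{lem:closed}
Algorithm \ref{alg} never runs out of unused coordinates. Its output is $\tau=(\tau^1;\dots;\tau^q)$, where
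\begin{equation}\label{eq:tau}
\boxed{\ \tau^i=\bigg(\Big(\frac{M_i+y+1}{2}\Big)_{y\in Y_i^+},\ \ \underbrace{k_i,\dots,k_i}_{d_i-|Y_i|},\ \ \Big(\frac{m_i+y-1}{2}\Big)_{y\in Y_i^-}\bigg)\ }
\end{equation}
and $y$ runs through each set in decreasing order.
\end{lemma}

\begin{proof}
Putting $t=p-b$ in \eqref{eq:spread}, we see that a linked pair produces the values
$$\frac{M_i+M_j-2b+1}{2}\quad\text{and}\quad\frac{m_i+m_j+2b-1}{2},\qquad 0\le b<r .$$
These expressions are symmetric in $i$ and $j$. By \eqref{eq:cases} there are two situations.
\begin{itemize}
\item One chain, say $\cC_j$, is inner. Then $r=d_j$, and the values are $\frac12(M_i+y+1)$ and $\frac12(m_i+y-1)$ for $y\in\cC_j$.
\item Both are outer, with $i<j$. Then $r=p=|Y_i\cap\cC_j|=|Y_j\cap\cC_i|$. The values are $\frac12(M_i+y+1)$ for $y\in Y_i\cap\cC_j$, and $\frac12(m_j+y-1)$ for $y\in Y_j\cap\cC_i$.
\end{itemize}
Thus the block of an inner chain is used up exactly. The block of an outer chain $\cC_i$ supplies $|Y_i|$ coordinates in all, and $|Y_i|\le d_i-1$ because $\cC_i$ omits only $d_i-1$ integers of its span. The resulting coordinates are those listed in \eqref{eq:tau}.

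It remains to check their order. Each $\tau^i$ is weakly decreasing, as $m_i<y<M_i$ for $y\in Y_i$. By \eqref{eq:sep}, the number $\frac12(m_i+M_{i+1})$ is at most every coordinate of $\tau^i$ and at least every coordinate of $\tau^{i+1}$.
\end{proof}

\begin{example}\label{eg}
Take the family $\{10,8\}$, $\{9,7,5,3,1\}$, $\{6\}$, $\{4\}$ of \cite[Example 2.3]{DW}. The first two chains are outer, with $Y_1^+=\{9\}$, $Y_1^-=\emptyset$, $Y_2^+=\{6,4\}$ and $Y_2^-=\{8,6,4\}$. Hence
$$\tau=(10,9;\ 8,7,5,5,4,3,2).$$
The replacements \eqref{eq:spread} are $(9,5)\mapsto(10,4)$, $(6,5)\mapsto(8,3)$ and $(5,4)\mapsto(7,2)$.
\end{example}

\begin{theorem}\label{thm:occurs}
The $K$-type $V_\tau$ occurs in $\pi$.
\end{theorem}

\begin{proof}
Adding a constant to all entries twists $\pi$ and $V_\tau$ by the same character. So we may assume that all $\tau_a$, and hence all $k_i$, lie in $\{1,\dots,N\}$ for some $N$. Write $\mathbf s_\mu$ for the Schur function of a partition $\mu$. By Frobenius reciprocity, $[\pi:V_\tau]$ is the multiplicity of $\bigotimes_i\det^{k_i}$ in the restriction of $V_\tau$ to $\prod_iU(d_i)$. This is the coefficient of $\mathbf s_\tau$ in $\prod_i\mathbf s_{(k_i^{d_i})}$, where $(k^d)$ has $d$ parts equal to $k$ \cite[I.5]{M}.

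Transposition $\mathbf s_\mu\mapsto\mathbf s_{\mu'}$ is a ring automorphism \cite[I.3]{M}. Write $E(\mu)$ for the irreducible polynomial $GL(N)$-module of highest weight $\mu$, and $\omega_k=(1^k,0^{N-k})$. Since $(k^d)'=d\omega_k$, we obtain
\begin{equation}\label{eq:transpose}
[\pi:V_\tau]=\big[E(d_1\omega_{k_1})\otimes\dots\otimes E(d_l\omega_{k_l}):E(\tau')\big],\qquad\tau'=\omega_{\tau_1}+\dots+\omega_{\tau_n}.
\end{equation}

Let $R_i$ be the algebra generated by the maximal minors of an $N\times k_i$ matrix of indeterminates, graded so that the minors have degree one. Its degree $d$ part $R_i^d$ is $E(d\omega_{k_i})$ \cite[Chapters 8--9]{F}. The algebra $R=R_1\otimes\dots\otimes R_l$ lies in a polynomial ring, so it has no zero divisors. Its part of multidegree $(d_1,\dots,d_l)$ is the tensor product in \eqref{eq:transpose}. Choose highest weight vectors in $R$ as follows.
\begin{itemize}
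\item For each unused coordinate in the block of $\cC_i$, take one of weight $\omega_{k_i}$ in $R_i^1=\bigwedge^{k_i}\bC^N$.
\item For each replacement \eqref{eq:spread}, take one of weight $\omega_{k_i+t}+\omega_{k_j-t}$ in $R_i^1\otimes R_j^1=\bigwedge^{k_i}\bC^N\otimes\bigwedge^{k_j}\bC^N$. It exists by Pieri's rule \cite[I.5]{M}, since $N\ge k_i+t\ge k_i\ge k_j\ge k_j-t>0$.
\end{itemize}
Every coordinate of every block is accounted for exactly once. So the product of these vectors is a non-zero highest weight vector of multidegree $(d_1,\dots,d_l)$ and weight $\tau'$. Hence \eqref{eq:transpose} is positive.
\end{proof}

\begin{proposition}\label{prop:spin}
We have $\{\tau-\rho\}=2\lambda-\rho$.
\end{proposition}

\begin{proof}
For $x\in X$ put $f(x)=x+|\{z\in X:z\ge x\}|$, so that $f(x_a)=x_a+a$. For $Z\subset X$, regard $f(Z)$ as a multiset. Since $2\lambda-\rho$ is dominant and $\rho_a=\frac{n+1}2-a$, we must show that the numbers $\tau_a+a$ form the multiset $f(X)$.

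Fix $i\le q$, and drop the subscript from $\cC_i,M_i,m_i,k_i,d_i,Y_i,Y_i^\pm$. By \eqref{eq:cupcap}, each $\tau^h$ has $|X_h|$ coordinates. So $\tau^i$ occupies the positions $u<a\le v$, where
$$u=|X_1|+\dots+|X_{i-1}|,\qquad v=u+|X_i| .$$
It suffices to show that these positions contribute $f(X_i)$. We treat the three parts of \eqref{eq:tau} in turn.

\smallskip
(i) Let $y$ be the $j$-th largest element of $Y^+$. By \eqref{eq:sep}, the entries $z\ge y$ are the $u$ elements of $X_1\cup\dots\cup X_{i-1}$, together with $\frac12(M-y+1)$ elements of $\cC$ and $j$ elements of $Y^+$. Hence
$$f(y)=\tfrac12(M+y+1)+(u+j)=\tau_{u+j}+(u+j).$$
So the first part contributes $f(Y^+)$.

\smallskip
(ii) Let $y$ be the $j$-th smallest element of $Y^-$. In the same way, there are $(n-v)+\frac12(y-m+1)+j$ entries $z\le y$. Subtracting this from $n+1$ counts the entries $z\geq y$. Hence
$$f(y)=\tfrac12(m+y-1)+(v+1-j)=\tau_{v+1-j}+(v+1-j).$$
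So the last part contributes $f(Y^-)$.

\smallskip
(iii) The entries above $M$ are the elements of $X_1\cup\dots\cup X_{i-1}$ not in $Y\setminus Y^+$. As $M+1=k+d$, this gives
$$f(M)=k+u+|Y^+|+(d-|Y|).$$
So the middle part contributes the set $B$ of $d-|Y|$ consecutive integers whose largest element is $f(M)$.

\smallskip
Now walk down $\cC$ from $M$ to $m$. In a step from $x$ to $x-2$, either $x-1\in Y$ and $f(x-2)=f(x-1)=f(x)$, or $x-1\notin X$ and $f(x-2)=f(x)-1$. There are $d-1-|Y|$ steps of the second kind. Therefore $f(\cC)=B\uplus f(Y)$, where $\uplus$ is the sum of multisets. By \eqref{eq:cupcap}, the total contribution of $\tau^i$ is
\[
f(Y^+)\uplus B\uplus f(Y^-)=B\uplus f(Y)\uplus f(X_i\setminus\cC)=f(X_i).\qedhere
\]
\end{proof}

\begin{example}
In Example \ref{eg} we have $2\lambda=(10,9,8,7,6,5,4,3,1)$, and
\begin{align*}
(x_a+a)_a&=(11,11,11,11,11,11,11,11,10),\\
(\tau_a+a)_a&=(11,11,11,11,10,11,11,11,11).
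\end{align*}
\end{example}

Parts (a) and (b) of Theorem \ref{thm:main} are now proved. For part (c) we use the method of \cite[Sections 2--3]{BP}.

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Conjugate the Levi subgroup $L$ in \eqref{eq:ind} so that two indices $a,b$ belong to the same factor when $x_a,x_b$ lie in the same chain. Let $\frl\subset\frk$ be the complexified Lie algebra of $L\cap K$, let $\rho_L$ be the half sum of its positive roots, and let $F_\mu$ denote its irreducible module of highest weight $\mu$. The inducing character has weight $\xi=2\lambda-2\rho_L$.

The character of $V_\rho$ is $\prod_{\alpha>0}(e^{\alpha/2}+e^{-\alpha/2})$. Hence $V_\rho|_\frl=F_{\rho_L}\otimes S'$, where $S'$ is the spin module of $\frk/\frl$. This module is self-dual, and its character is the same product taken over the positive roots outside $\frl$. Frobenius reciprocity gives
$$[\pi\otimes V_\rho:V_\eta]=\dim{\rm Hom}_\frl(V_\eta,F_{\xi+\rho_L}\otimes S')=[V_\eta\otimes S':F_{2\lambda-\rho_L}].$$
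The weight $\eta+\rho-\rho_L$ occurs once in $V_\eta\otimes S'$, and all other weights are obtained from it by subtracting positive roots. So if $V_\eta$ occurs in $\pi\otimes V_\rho$, then $\eta+\rho=2\lambda+\beta$ for a sum $\beta$ of positive roots, and the multiplicity is one if $\beta=0$. Since $\lambda$ is dominant, $\|\eta+\rho\|^2\ge\|2\lambda\|^2+\|\beta\|^2$.

By \eqref{eq:PRV}, this applies to $\eta=\{\delta-\rho\}$ for every $K$-type $V_\delta$ of $\pi$. Thus $\|\delta\|_{\rm spin}\ge\|2\lambda\|$, and the $K$-types attaining equality have total multiplicity at most one. By (a) and (b), $V_\tau$ is such a $K$-type.
\end{proof}

\section{Scattered representations of $SL(n)$}

Let $n\ge2$. Since $GL(n)=\bC^\times\cdot SL(n)$, the module attached to a family restricts to an irreducible unitary module $J(\lambda,-s\lambda)$ of $SL(n)$. All its $U(n)$-types have the same coordinate sum, so Theorem \ref{thm:main} remains true for the restriction. In particular, the restriction has non-zero Dirac cohomology, by \eqref{eq:HD} and \eqref{eq:PRV}.

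\begin{proposition}\label{prop:scattered}
Restriction gives a bijection from the interlaced families with $n$ entries and $x_n=1$ onto the scattered representations of $SL(n)$.
\end{proposition}

\begin{proof}
Let $\pi=J(\lambda,-s\lambda)$ be a unitary module of $SL(n)$ with $H_D(\pi)\neq0$. Modulo the root lattice, every weight of $\pi\otimes V_\rho$ equals $\lambda+s\lambda-\rho$. So \eqref{eq:HD} shows that $\lambda-s\lambda$ lies in the root lattice. Represent $2\lambda$ by the integer vector with last coordinate $1$. Then $\lambda+s\lambda=2\lambda-(\lambda-s\lambda)\in\bZ^n$, and $(\lambda,-s\lambda)$ is the parameter of a module of $GL(n)$ extending $\pi$. Its central character is unitary, because $\lambda-s\lambda$ has coordinate sum zero. The extension is thus unitary, and so it comes from a family with $x_n=1$.

This family is unique. Indeed, $\pi$ determines $X$ and $s$, the chain through $x_a$ has centre $(\lambda+s\lambda)_a$, and no two chains of a family have both the same centre and the same parity.

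Finally, the $a$-th simple reflection is absent from the reduced expressions of $s$ exactly when $s$ preserves $\{1,\dots,a\}$. Since $s$ reverses each chain, this happens exactly when no span contains $[x_{a+1},x_a]$. So $\pi$ is scattered if and only if the spans cover $[x_n,x_1]$.
\end{proof}

Call a pair $\{x,x-2\}$ contained in one chain an \emph{arc}, and say that it \emph{covers} the subintervals of $[x-2,x]$. A family is determined by its entries and its arcs. It is interlaced if and only if every gap $[x_{a+1},x_a]$ is covered by an arc.

\subsection{Unitary smallness of the spin-lowest $K$-type}
Let $\varpi_1,\dots,\varpi_{n-1}$ be the fundamental weights. By \cite[Theorem 6.7]{SV}, a $K$-type $V_\delta$ of $SL(n)$ is \emph{unitarily small} in the sense of Salamanca-Riba and Vogan exactly when $\langle\delta-2\rho,\varpi_i\rangle\le0$ for all $i$.

\begin{corollary}\label{cor:usmall}
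Every scattered representation of $SL(n)$ has a unitarily small spin-lowest $K$-type.
\end{corollary}

\begin{proof}
Put $\gamma=2\lambda-\rho$. Every gap has length $1$ or $2$, so both $\gamma$ and $\rho-\gamma$ are dominant. By Proposition \ref{prop:spin}, $\tau-\rho=w\gamma$ for some $w\in W$. Hence
\[
\langle\tau-2\rho,\varpi_i\rangle=\langle w\gamma-\rho,\varpi_i\rangle\le\langle\gamma-\rho,\varpi_i\rangle\le0.\qedhere
\]
\end{proof}

\subsection{Counting the scattered representations}
To a family we attach the set
$$I=\big\{a:\ \{x_a+1,x_a-1\}\text{ is an arc}\big\}\subset\{2,\dots,n-1\}.$$

\begin{corollary}\label{cor:number}
This assignment is a bijection from the interlaced families with $n$ entries and $x_n=1$ onto the subsets of $\{2,\dots,n-1\}$. Consequently $SL(n)$ has $2^{n-2}$ scattered representations.
\end{corollary}

\begin{proof}
Take an interlaced family. If $a$ or $a+1$ lies in $I$, then $x_a-x_{a+1}=1$. Otherwise an arc covering $[x_{a+1},x_a]$ has neither $x_a$ nor $x_{a+1}$ as its midpoint, so it equals $\{x_a,x_{a+1}\}$. Therefore:
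\begin{itemize}
\item $x_a-x_{a+1}$ is $2$ if $a,a+1\notin I$, and is $1$ otherwise;
\item the arcs are the pairs $\{x_{a-1},x_{a+1}\}$ with $a\in I$, and the pairs $\{x_a,x_{a+1}\}$ with $a,a+1\notin I$.
\end{itemize}
Given $x_n=1$, the family is thus determined by $I$.

Conversely, for any $I\subset\{2,\dots,n-1\}$, these two rules define integers $x_1>\dots>x_n=1$ and a graph on them. Its edges join integers at distance $2$, and they cover every gap. Its connected components therefore form an interlaced family, and the set attached to this family is $I$.
\end{proof}

\begin{example}
For $SL(4)$, Corollary \ref{cor:number} and formula \eqref{eq:tau} give the following table, in agreement with \cite[Section 3]{DW}.
$$
\begin{array}{c|c|c}
I&\text{family}&\tau\\ \hline
\emptyset&\{7,5,3,1\}&(4,4,4,4)\\
\{2\}&\{5,3,1\},\ \{4\}&(5,3,3,2)\\
\{3\}&\{5,3,1\},\ \{2\}&(4,3,3,1)\\
\{2,3\}&\{4,2\},\ \{3,1\}&(4,3,2,1)
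\end{array}
$$
\end{example}

\end{document}
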